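# A short proof that relational colour refinement captures generalised hypertree width

Claude

*Autonomous unpublished manuscript*

**Abstract.** Aivasiliotis, Chen, Göbel, Lanzinger, Roth and Schneider proved that $k$-dimensional relational colour refinement distinguishes two structures exactly when some connected structure of generalised hypertree width at most $k$ has different numbers of homomorphisms to them. We give a short proof from the definitions. One direction is a weighted counting identity. The other uses one gluing operation and polynomial interpolation. The same proof yields a colour refinement that captures fractional hypertree width.

## 1. Introduction

### Previous results

Dvořák [3] and Dell, Grohe and Rattan [2] showed that the $k$-dimensional Weisfeiler–Leman algorithm has the same distinguishing power as homomorphism counts from graphs of treewidth at most $k$. Scheidt and Schweikardt [8] characterised homomorphism indistinguishability over hypergraphs of generalised hypertree width (ghw) at most $k$ by a counting logic, and Scheidt [7] asked for a matching refinement algorithm.

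For relational structures, Scheidt and Schweikardt [9] settled the case $k=1$. Aivasiliotis et al. [1] then introduced the algorithm $k$-RCR and settled all $k$.

**Theorem 1** (Main Theorem of [1]). *Fix a signature $\sigma$ and an integer $k\ge1$. Then $k$-RCR distinguishes two $\sigma$-structures $A$ and $B$ if and only if $\hom(C,A)\ne\hom(C,B)$ for some connected $\sigma$-structure $C$ with $\operatorname{ghw}(C)\le k$.*

The proof in [1] is the only one I know of. It has four parts.

1. It introduces a second, "profiled" algorithm and proves it equivalent to $k$-RCR, through an order isomorphism between two families of equivalence relations.
2. It encodes structures and decompositions as binary structures.
3. For one direction, it builds a bijection between sets of homomorphisms by ordering and filtering colour classes along a tree.
4. For the other, it applies the theorem of [2, 3] and an argument from [9] to the encodings, and converts the resulting tree back into a $\sigma$-structure.

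### What is new

We prove Theorem 1 in full without these four parts and without invoking any earlier theorem.

The main obstacle in [1] is that the tuples covering a bag may contain elements outside the bag. One assignment to the bag is then represented by many tuples of the target. We give each such tuple the weight $1/N$, where $N$ is the number of tuples representing the same assignment. Every homomorphism then has total weight one, and the colours determine the weights. This replaces the bijection by identity (2) below.

For the converse, we glue structures along an arbitrary set of pairs of positions. Interpolation then recovers the colour of a neighbouring tuple and its overlap with the current tuple in a single step.

As a by-product, Section 5 gives an analogue of Theorem 1 for fractional hypertree width. Such an analogue is asked for in [1, §1.4], and is obtained there only for the restricted class of "pure" decompositions.

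### Credit for the ingredients

Gluing and interpolation are the standard method of [3], and Lemma 2 is a variant of the Vandermonde interpolation lemma in [5]. Summing from the leaves of a tree is the usual counting algorithm for acyclic queries; see [6]. The observation that colours determine the numbers $N$ appears, for the profiled encoding, in [1], where it is used to build the bijection.

## 2. Definitions

Fix $k\geq 1$ and a finite signature $\sigma$ with positive arities. Structures are finite, and we use the same letter for a structure and its domain. A *fact* of $D$ is an expression $R(a)$ with $a\in R^D$. As in [1], every element occurs in a fact. We write $\hom(C,D)$ for the number of homomorphisms $C\to D$. The empty structure has exactly one homomorphism to every structure, so we take $C$ to be nonempty throughout. The length of a tuple $t$ is $|t|$, and $[\ell]=\{1,\dots,\ell\}$.

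**Flat tuples.** A *flat tuple* of $D$ is a concatenation of between $1$ and $k$ tuples from the relations of $D$, with repetitions allowed. Let $T(D)$ be the set of flat tuples. Two properties are immediate.

- **(F1)** $T(D)$ is finite and contains every $R^D$.
- **(F2)** Homomorphisms map flat tuples to flat tuples.

**The algorithm.** For $s,t\in T(D)$, put
$$\operatorname{atp}(s)=\{R: s\in R^D\},\qquad \operatorname{stp}(s,t)=\{(i,j): s[i]=t[j]\}.$$
The algorithm $k$-RCR colours $T(D)$ by
$$
\begin{aligned}
\kappa_0(s)&=\bigl(\operatorname{atp}(s),\operatorname{stp}(s,s)\bigr),\\
\kappa_{i+1}(s)&=\bigl(\kappa_i(s),\ \{\!\{(\operatorname{stp}(s,t),\kappa_i(t)) : t\in T(D),\ \operatorname{stp}(s,t)\neq\emptyset\}\!\}\bigr).
\end{aligned}\tag{1}
$$

Fix $A$ and $B$ with disjoint domains, and let $U=T(A)\cup T(B)$. For $s\in U$, let $D_s\in\{A,B\}$ be the structure that $s$ comes from. Since $\kappa_{i+1}$ refines $\kappa_i$, there is an $i_0$ such that $\kappa_{i_0}$ and $\kappa_{i_0+1}$ induce the same partition of $U$. The values of $\kappa_{i_0}$ are the *stable colours*. We write $A\equiv B$ if every stable colour occurs equally often in $T(A)$ and in $T(B)$. Otherwise $k$-RCR *distinguishes* $A$ and $B$.

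**Decompositions.** A *decomposition* of $C$ is a tree with a *bag* $X_u\subseteq C$ at each node $u$, such that:

- **(D1)** the entries of each fact lie together in some bag;
- **(D2)** the nodes whose bags contain a given element form a subtree;
- **(D3)** each bag is contained in the set of entries of some flat tuple of $C$.

Condition (D3) says that each bag is covered by at most $k$ facts. So $\operatorname{ghw}(C)\le k$ means precisely that $C$ has a decomposition.

**Connectedness can be ignored.** If $C$ has a decomposition, then so does each connected component: intersect the bags with the component and discard the covering facts outside it. Also, $\hom(C,D)$ is the product of the counts for the components. Theorem 1 is therefore equivalent to
$$A\equiv B\quad\Longleftrightarrow\quad \hom(C,A)=\hom(C,B)\ \text{ for every $C$ that has a decomposition.}$$

**One operator.** For a function $f\colon U\to\mathbb R$ and a finite set $P$ of pairs of positive integers, define
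$$(S_Pf)(s)=\sum_{\substack{t\in T(D_s)\\ P\subseteq \operatorname{stp}(s,t)}} f(t).$$
Both directions of the proof use this operator.

## 3. Colours determine homomorphism counts

Assume $A\equiv B$. Call $f\colon U\to\mathbb R$ *invariant* if $f(s)$ depends only on the stable colour of $s$. By assumption, an invariant function has the same sum over $T(A)$ as over $T(B)$.

If $f$ is invariant, then so is $S_Pf$. For $P\ne\emptyset$, the value $(S_Pf)(s)$ can be read off from the multiset in $\kappa_{i_0+1}(s)$, which the stable colour of $s$ determines. For $P=\emptyset$, the function $S_Pf$ is constant, because the two sums of $f$ agree.

Now fix a structure $C$ with a decomposition, and let $D\in\{A,B\}$.

**Encoding bag assignments.** For each node $u$, choose $c_u\in T(C)$ containing all elements of $X_u$. For each $x\in X_u$, choose a position $p_u(x)$ at which $x$ occurs in $c_u$. A tuple $t\in T(D)$ that is long enough to have all these positions *encodes at $u$* the map
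$$g\colon X_u\to D,\qquad g(x)=t[p_u(x)].$$
Let $N_u(g)$ be the set of tuples in $T(D)$ that encode $g$ at $u$. For nodes $u,v$, put
$$P_{uv}=\{(p_u(x),p_v(x)) : x\in X_u\cap X_v\}.$$
If $s$ encodes $g$ at $u$ and $t$ encodes $g'$ at $v$, then $P_{uv}\subseteq\operatorname{stp}(s,t)$ holds exactly when $g$ and $g'$ agree on $X_u\cap X_v$.

**The weights.** Define $w_u\colon U\to\mathbb R$ by
$$
w_u(t)=\begin{cases}1/|N_u(g)| & \text{if $t$ encodes at $u$ a map $g$ preserving all facts of $C$ inside $X_u$,}\\ 0&\text{otherwise.}\end{cases}
$$

We claim that $w_u$ is invariant. The indicator function $\mathbf 1_R$ of the condition $R\in\operatorname{atp}(t)$ is invariant, as is the constant function $\mathbf 1$. Hence so are
$$
n_u=S_{P_{uu}}\mathbf 1
\qquad\text{and}\qquad
m_u=\prod_{R(x_1,\dots,x_r)} S_{\{(p_u(x_j),\,j)\,:\,j\in[r]\}}\mathbf 1_R,
$$
where the product ranges over the facts of $C$ inside $X_u$.

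If $t$ is too short to encode a map at $u$, then $n_u(t)=0$. If $t$ encodes $g$, then $n_u(t)=|N_u(g)|\ge1$. In that case, by (F1), each factor of $m_u(t)$ is $1$ if $g$ preserves the corresponding fact and $0$ otherwise. Thus $w_u$ equals $m_u/n_u$ where $n_u\neq0$, and is zero elsewhere. This proves the claim.

**The counting identity.** Call a family $(t_u)$ of tuples in $T(D)$, one for each node, *consistent* if $P_{uv}\subseteq\operatorname{stp}(t_u,t_v)$ for every tree edge $uv$. Then
$$
\hom(C,D)=\sum_{(t_u)\text{ consistent}}\ \prod_u w_u(t_u).\tag{2}
$$

Indeed, in a nonzero term each $t_u$ encodes a map on $X_u$ that preserves the facts inside $X_u$. The maps at adjacent nodes agree on common elements. By (D2), they are the restrictions of a single map $h\colon C\to D$, and by (D1), $h$ is a homomorphism.

Conversely, let $h$ be a homomorphism. The families that give rise to $h$ are exactly the members of the Cartesian product $\prod_u N_u(h|_{X_u})$. This product is nonempty, because $h(c_u)\in N_u(h|_{X_u})$ by (F2). Each member contributes the reciprocal of the size of the product. So $h$ contributes exactly $1$ in total, which proves (2).

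**Summing from the leaves.** Root the tree at a node $\rho$, and define recursively
$$f_u=w_u\cdot\prod_{v\text{ child of }u}S_{P_{uv}}f_v .$$
By induction, each $f_u$ is invariant. By induction and distributivity, $f_u(s)$ is the total weight of the consistent families in $T(D_s)$ that are indexed by the subtree rooted at $u$ and have $t_u=s$. Therefore (2) gives
$$\hom(C,A)=\sum_{s\in T(A)}f_\rho(s)=\sum_{s\in T(B)}f_\rho(s)=\hom(C,B).\qquad\blacksquare$$

## 4. Homomorphism counts determine colours

**Lemma 2 (interpolation).** *Let $Y,Y'$ be finite sets, and let $\mathcal F$ be a set of real functions on $Y\cup Y'$ with no common zero. Suppose that the product of any two members of $\mathcal F$ is a member or zero, and that every member has the same sum over $Y$ as over $Y'$. Then some bijection $Y\to Y'$ preserves the value of every member of $\mathcal F$.*

*Proof.* Put two points in the same class if every member of $\mathcal F$ takes the same value at both. Let $K$ be a class, and choose $f\in\mathcal F$ that is nonzero on $K$. For each point $y\notin K$, choose $f_y\in\mathcal F$ whose value at $y$ differs from its value on $K$. The function
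$$f\cdot\prod_{y\notin K}\bigl(f_y-f_y(y)\bigr)$$
is a nonzero constant on $K$ and is zero elsewhere. It expands into a linear combination of members of $\mathcal F$, so its sums over $Y$ and $Y'$ agree. Hence $|K\cap Y|=|K\cap Y'|$ for every class $K$. ∎

A *pattern* is a pair $F=(C,c)$, where $c\in T(C)$ and $C$ has a decomposition in which one bag contains all entries of $c$. Its *length* is $|F|=|c|$. We regard $F$ as a function on $U$:
$$F(s)=\#\{\text{homomorphisms } h\colon C\to D_s \text{ with } h(c)=s\}.$$
In particular, $F(s)=0$ unless $|s|=|F|$.

**Lemma 3 (basic patterns).** *For each $s\in U$ there is a pattern $E_s$ with $E_s(s)\ne0$ such that $E_s(s')\ne0$ implies*
$$|s|=|s'|,\qquad \operatorname{atp}(s)\subseteq\operatorname{atp}(s'),\qquad \operatorname{stp}(s,s)\subseteq\operatorname{stp}(s',s').$$

*Proof.* Let $C$ be the substructure of $D_s$ induced on the entries of $s$. Then $s\in T(C)$, so a single bag is a decomposition of $C$. Put $E_s=(C,s)$. The inclusion map shows that $E_s(s)\neq 0$. Any homomorphism from $C$ that sends $s$ to $s'$ gives the three conclusions. ∎

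**Lemma 4 (gluing).** *Let $F,G$ be patterns and $P\subseteq[|F|]\times[|G|]$. Then the function $F\cdot S_PG$ is given by a pattern of length $|F|$. In particular, $FG$ is given by a pattern of length $|F|$ if $|F|=|G|$, and is zero otherwise.*

*Proof.* Let $F=(C,c)$ and $G=(C',c')$. Form $C''$ from the disjoint union of $C$ and $C'$ by identifying $c[i]$ with $c'[j]$ for all $(i,j)\in P$. Let $q$ be the quotient map. The facts of $C''$ are the images of the facts of $C$ and $C'$.

We check that $(C'',q(c))$ is a pattern. Take decompositions of $C$ and $C'$ with nodes $u$ and $u'$ whose bags contain $c$ and $c'$. Join $u$ to $u'$ by an edge, and replace every bag by its image under $q$. Condition (D1) is clear. Condition (D3) and the flatness of $q(c)$ follow from (F2).

For (D2), the nodes whose bags contain $z\in C''$ form the union of the subtrees belonging to the preimages of $z$. If $z$ has several preimages, each is an entry of $c$ or $c'$. Each of these subtrees then contains $u$ or $u'$, so their union is connected.

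Homomorphisms $C''\to D_s$ correspond to pairs of homomorphisms $h\colon C\to D_s$ and $h'\colon C'\to D_s$ with $P\subseteq\operatorname{stp}(h(c),h'(c'))$. Count the pairs with $h(c)=s$ according to the tuple $t=h'(c')$, which is flat by (F2). The result is $F(s)\,(S_PG)(s)$.

For the last assertion, take $P=\{(i,i):i\in[|F|]\}$ when the lengths are equal. When they differ, $F$ and $G$ have disjoint supports. ∎

For $s,s'\in U$, write $s\approx s'$ if $F(s)=F(s')$ for every pattern $F$. Applying Lemma 3 to both $s$ and $s'$ gives
$$s\approx s'\ \Longrightarrow\ |s|=|s'|\ \text{ and }\ \kappa_0(s)=\kappa_0(s').\tag{3}$$

**Lemma 5.** *If $s\approx s'$, then $\kappa_i(s)=\kappa_i(s')$ for all $i$.*

*Proof.* Let $s\approx s'$. We first find a bijection $t\mapsto t'$ from $T(D_s)$ to $T(D_{s'})$ such that
$$t\approx t'\qquad\text{and}\qquad\operatorname{stp}(s,t)=\operatorname{stp}(s',t').\tag{4}$$

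Put $Y=\{s\}\times T(D_s)$ and $Y'=\{s'\}\times T(D_{s'})$. For each pattern $G$ and each $P\subseteq[|s|]\times[|G|]$, define a function on $Y\cup Y'$ by
$$f_{P,G}(x,t)=\begin{cases}G(t)&\text{if }P\subseteq\operatorname{stp}(x,t),\\0&\text{otherwise.}\end{cases}$$
These functions satisfy the hypotheses of Lemma 2:

- They have no common zero, since $f_{\emptyset,E_t}(x,t)\ne0$.
- By Lemma 4, the product $f_{P,G}f_{Q,H}$ is the member $f_{P\cup Q,\,GH}$ if $|G|=|H|$, and is zero otherwise.
- The sums of $f_{P,G}$ over $Y$ and $Y'$ are $(S_PG)(s)$ and $(S_PG)(s')$. By Lemma 4, $E_s\cdot S_PG$ is given by a pattern, so it agrees at $s$ and $s'$. Cancelling $E_s(s)=E_s(s')\ne0$ shows that the two sums are equal.

We obtain a bijection $(s,t)\mapsto(s',t')$ that preserves every $f_{P,G}$. The functions $f_{\emptyset,G}$ show that $t\approx t'$, and hence $|t|=|t'|$. The functions $f_{\{(i,j)\},E_t}$ then show that $\operatorname{stp}(s,t)=\operatorname{stp}(s',t')$. This proves (4).

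The lemma now follows by induction on $i$, for all pairs $s\approx s'$ at once. The base case is (3). If the statement holds for $i$, then (4) matches the multisets in $\kappa_{i+1}(s)$ and $\kappa_{i+1}(s')$ term by term. ∎

**End of the proof of Theorem 1.** Assume that $\hom(C,A)=\hom(C,B)$ for every $C$ that has a decomposition. For every pattern $F=(C,c)$, property (F2) gives
$$\sum_{s\in T(A)}F(s)=\hom(C,A)=\hom(C,B)=\sum_{s\in T(B)}F(s).$$
By Lemmas 3 and 4, the patterns satisfy the other hypotheses of Lemma 2. So there is a bijection $s\mapsto s'$ from $T(A)$ to $T(B)$ with $s\approx s'$. By Lemma 5, it preserves stable colours. Hence $A\equiv B$. $\blacksquare$

## 5. A by-product: fractional hypertree width

This section is not needed for Theorem 1.

Call a set $Z\subseteq D$ *light* if the facts of $D$ can be given nonnegative weights, of total at most $k$, so that each element of $Z$ occurs in facts of total weight at least $1$. Summing these inequalities gives $|Z|\le kr$, where $r$ is the maximum arity in $\sigma$. A structure has *fractional hypertree width* at most $k$ if it has a tree of light bags satisfying (D1) and (D2) [4].

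Let $T^*(D)$ be the set of tuples over $D$, of length between $1$ and $kr$, whose entries form a light set.

**Theorem 6.** *The refinement (1), run on $T^*$ in place of $T$, distinguishes $A$ and $B$ if and only if $\hom(C,A)\ne\hom(C,B)$ for some connected $C$ of fractional hypertree width at most $k$.*

*Proof.* Read "flat tuple" as "member of $T^*$" throughout. Subsets of light sets are light, so (D3) now says exactly that every bag is light. The proof of Theorem 1 used the definition of flat tuples only for (F1), (F2), the passage to components, and Lemma 3. We check these four points.

Property (F1) holds because lengths are bounded and $k\ge1$. For (F2), move the weight of each fact to its image, adding weights when images coincide. For a component, restrict the bags and weights to it.

For Lemma 3, let $Z$ be the set of entries of $s$. Build $C$ by taking one copy of each fact of $D_s$ and replacing its entries outside $Z$ by fresh elements private to that copy. Moving weights to the copies shows that $Z$ is light in $C$, so $s\in T^*(C)$. The star with central bag $Z$ and one leaf bag for the entries of each copy is a decomposition. Thus $E_s=(C,s)$ is a pattern.

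Fixing $Z$ and sending each fresh element to the entry it replaced shows that $E_s(s)\ne0$. Finally, $C$ contains the substructure of $D_s$ induced on $Z$, so the three conclusions of Lemma 3 follow as before. ∎

This refinement differs from the algorithm $k$-frac-RCR of [1, Appendix A], which colours only sequences of whole facts. Theorem 6 makes no claim about that algorithm.
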